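\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\xn}{|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A self-similar barrier for a chemotaxis model]
{Global radial solutions of the Keller--Segel model\\
via an explicit self-similar barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Biler, Karch and
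Pilarczyk on global radial solutions of the parabolic-elliptic Keller--Segel
system with data in Morrey spaces. It rests on one rational supersolution,
which bounds the drift in terms of the initial radial concentration alone.
\end{abstract}

\maketitle

\section{The parabolic-elliptic model of chemotaxis}

\subsection*{The problem}
Let $d\ge3$. This note concerns the system
\begin{equation}\label{KS}
\begin{aligned}
u_t-\Delta u+\nabla\cdot(u\nabla v)&=0, &&x\in\R^d,\ t>0,\\
\Delta v+u&=0, &&x\in\R^d,\ t>0,\\
u(x,0)&=u_0(x), &&x\in\R^d,
\end{aligned}
\end{equation}
for the density $u$ of cells, or of gravitating particles, which diffuse and
drift up the gradient of their own potential $v$. It has a singular steady
state, the Chandrasekhar solution $u_C(x)=2(d-2)|x|^{-2}$. The mass of $u_C$ in
the ball $\{|x|<R\}$ is $2\sigma_dR^{d-2}$, where $\sigma_d$ is the area of the
unit sphere in $\R^d$.

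\subsection*{Solutions below the singular steady state}
Biler, Karch and Pilarczyk \cite[Theorem 2.1]{BKP} proved that a nonnegative
radial solution is global if its initial datum is strictly less concentrated
than $u_C$ and lies in a suitable subcritical Morrey space. Their theorem is
the starting point for the construction of large self-similar solutions in
\cite{BKW}, and their method has been adapted to another system in \cite{So}.
The constant $2\sigma_d$ cannot be increased when $d\ge10$, see \cite{N}.

There is a parallel theory for bounded continuous data. A result of the same
kind in a ball is in \cite{W1}. In the whole space, radial continuous data with
$0\le u_0\le u_C$ give global solutions \cite{W2}, whose large time behavior is
studied in \cite{CW,NS}. This includes borderline cases which we do not treat.
On the other hand, the data in \cite{BKP} may be unbounded, and they lie below
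$u_C$ only on average.

\subsection*{Summary of this work}
We reprove the theorem of \cite{BKP} from the following observation. For
$0\le c<2$, the function
\begin{equation}\label{W}
W(r,t)=\frac{c}{r^2+\kappa t},\qquad \kappa=(d-2)(2-c),
\end{equation}
is a supersolution of the equation for the averaged mass
$w(r,t)=\sigma_d^{-1}r^{-d}\int_{\{|x|<r\}}u\dd x$. At $t=0$, the inequality
$w\le W$ is exactly the concentration hypothesis of the theorem. For $t>0$ it
gives $|\nabla v|=rw\le c/(2\sqrt{\kappa t})$, and a solution with a bounded
drift cannot blow up.

The general plan (local solution, barrier for the mass, continuation) is that
of \cite{BKP}, and Remark \ref{compare} lists the steps which are no longer
needed. The equation for $w$, viewed as an equation in $\R^{d+2}$, is well
known, see \cite{BCKSV,SW,N}. The rational shape of $W$ is borrowed from the
explicit blowing up solution of Brenner et al.\ \cite{BCKSV}, which is
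\eqref{W} with $c=4$ and $t-T$ in place of $t$. We are not aware of an earlier
use of the supersolution \eqref{W} with $c<2$. The other two tools are
classical: the Fujita--Kato fixed point scheme, applied to this system in
\cite{B,L,BKP}, and the argument behind Kato's inequality \cite{K}. We prove
what we need of both, and no result on system \eqref{KS} or on Morrey spaces is
quoted in the proofs.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q$, and $f_+=\max\{f,0\}$. The norm
of the Morrey space $M^q=M^q(\R^d)$ and the radial concentration are
\[
\|f\|_{M^q}=\sup_{x\in\R^d,\,R>0}R^{d/q-d}\int_{\{|y-x|<R\}}|f|\dd y,
\qquad
\xn f\xn=\sup_{R>0}R^{2-d}\int_{\{|y|<R\}}f\dd y .
\]
The symbol $\CC_w$ denotes bounded functions of time which are continuous in
the sense of distributions. Constants $C$ may change from line to line.

\section{Main results}

As usual, the second equation in \eqref{KS} is understood as
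\[
\nabla v=\nabla E_d*u,\qquad \nabla E_d(x)=-\frac{x}{\sigma_d|x|^d},
\]
and a solution means a mild solution, see \eqref{Duh} below.

\begin{theorem}[Global-in-time solutions]\label{main}
Let $d\ge3$, and let $p\in\left(\frac d2,d\right)$ be arbitrary. Suppose that
$u_0\in M^{d/2}\cap M^p$ is nonnegative and radial, with
$\xn u_0\xn<2\sigma_d$. Then problem \eqref{KS} has a global solution such
that, for each $T>0$,
\[
u\in\CC_w\big([0,T],M^{d/2}\cap M^p\big)
\qquad\text{and}\qquad
\sup_{0<t\le T}t^{\frac d{2p}}\|u(t)\|_\infty<\infty .
\]
It is unique in the spaces $\XX_T$ of Section \ref{sec:local}, and it is
nonnegative, radial, and classical for $t>0$. With $c=\xn u_0\xn/\sigma_d$ and
$\kappa=(d-2)(2-c)$, it satisfies
\begin{equation}\label{bound}
\int_{\{|x|<r\}}u(x,t)\dd x\le\xn u_0\xn\,\frac{r^d}{r^2+\kappa t}
\qquad\text{for all}\quad r>0,\ t>0 .
\end{equation}
In particular, $\xn u(t)\xn\le\xn u_0\xn<2\sigma_d$ for all $t>0$.
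\end{theorem}

This contains \cite[Theorem 2.1]{BKP}, which is stated for some $p$ depending
on $u_0$, and with the bound $\xn u(t)\xn<2\sigma_d$ in place of \eqref{bound}.
We construct the local solution in Proposition \ref{local}, prove its
nonnegativity and estimate \eqref{bound} in Proposition \ref{apriori}, and
continue it at the end of Section \ref{sec:apriori}.

\begin{remark}\label{compare}
The barrier for the mass in \cite{BKP} is
$\min\{Kr^{d-d/p},2\eps\sigma_dr^{d-2}\}$. Each of its two pieces needs its own
computation at a first contact point, and together they impose the restriction
$\eps<\frac d{2p}$. That barrier still allows an unbounded drift. So the proof
in \cite{BKP} goes on to recover the Morrey norms from balls centered at the
origin, by \cite[Lemma 7.1]{BKZ}, and then the $L^\infty$ norm, by a Riesz
potential estimate between Morrey spaces \cite{GM} and a singular Gronwall
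lemma. The barrier \eqref{W} has one piece, does not involve $p$, and bounds
the drift itself, so none of these steps occurs below. Moreover, a single lemma
gives both $u\ge0$ and $w\le W$, and there are no contact points to locate.
\end{remark}

Estimate \eqref{bound} also yields the decay of the radial concentration proved
in \cite[Section 5]{BKP}, now with a rate.

\begin{corollary}[Decay for finite mass]\label{decay}
If the datum in Theorem \ref{main} is also integrable, then
\[
\xn u(t)\xn\le\|u_0\|_1^{2/d}\left(\frac{\xn u_0\xn}{\kappa t}\right)^{1-2/d}
\qquad\text{for all}\quad t>0 .
\]
\end{corollary}

\section{Local solutions}\label{sec:local}

Neither symmetry nor sign is assumed in this section. Put
$\theta=\frac d{2p}\in\left(\frac12,1\right)$ and $X=M^{d/2}\cap M^p$, and let
\[
\|f\|_{(0)}=\|f\|_X=\|f\|_{M^{d/2}}+\|f\|_{M^p},\qquad
\|f\|_{(t)}=\|f\|_X+t^\theta\|f\|_\infty\quad(t>0).
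\]
Directly from the definitions, $\|gf\|_{(t)}\le\|g\|_\infty\|f\|_{(t)}$ and
$\|g*f\|_{(t)}\le\|g\|_1\|f\|_{(t)}$. We work in the Banach space
\[
\XX_T=\Big\{u\in\CC\big((0,T],X\cap L^\infty\big):\
\|u\|_{\XX_T}=\sup_{0<t\le T}\|u(t)\|_{(t)}<\infty\Big\},
\]
where we solve the equation
\begin{equation}\label{Duh}
u(t)=\e^{t\Delta}u_0-\BB(u,u)(t),\qquad
\BB(u,z)(t)=\int_0^t\nabla\cdot\e^{(t-s)\Delta}(u\,\nabla E_d*z)(s)\dd s .
\end{equation}
Two linear estimates suffice. They are elementary cases of those in \cite{GM}.

\begin{lemma}\label{linear}
For $0\le s<t$, with $C=C(d,p)$,
\begin{align}
\|\nabla E_d*f\|_\infty&\le Ct^{\frac12-\theta}\|f\|_{(t)},\label{drift}\\
\|\e^{(t-s)\Delta}f\|_{(t)}+\sqrt{t-s}\,\|\nabla\e^{(t-s)\Delta}f\|_{(t)}
&\le C\|f\|_{(s)} .\label{heat}
\end{align}
\end{lemma}

\begin{proof}
The integral of $|f|$ over any ball of radius $\rho$ is at most
$C\rho^d\min\{\rho^{-2\theta},t^{-\theta}\}\|f\|_{(t)}$. If
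$g\in\CC^1(0,\infty)$ decreases to $0$, we write
$g(r)=\int_r^\infty|g'(\rho)|\dd\rho$, and Fubini's theorem gives, for $t\ge0$,
\begin{equation}\label{layer}
\int_{\R^d}g(|x-y|)\,|f(y)|\dd y\le
C\|f\|_{(t)}\int_0^\infty\frac{|g'(\rho)|\,\rho^d}{(\rho^2+t)^{\theta}}\dd\rho .
\end{equation}
The choice $g(\rho)=\rho^{1-d}$ proves \eqref{drift}, since $2\theta>1$.

Next, let $\tau=t-s$ and $g(\rho)=\tau^{-d/2}\e^{-\rho^2/(8\tau)}$. Both
$|\e^{\tau\Delta}f|$ and $\sqrt\tau\,|\nabla\e^{\tau\Delta}f|$ are at most
$Ch$, where $h=g(|\cdot|)*|f|$. We have $\|h\|_{(s)}\le C\|f\|_{(s)}$, and
\eqref{layer} with $t=0$ gives $\tau^\theta\|h\|_\infty\le C\|f\|_X$. As
$t^\theta\le s^\theta+\tau^\theta$, this proves \eqref{heat}.
\end{proof}

\begin{proposition}\label{local}
For each $u_0\in X$ there exist $T^*\in(0,\infty]$ and a function $u$ which,
for every $T<T^*$, is the unique solution of \eqref{Duh} in $\XX_T$. It is
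radial if $u_0$ is, and it has the following properties.
\begin{itemize}
\item[(i)] If $T^*<\infty$, then $\|u(t)\|_X\to\infty$ as $t\to T^*$.
\item[(ii)] As $t\to0$, we have $\|u(t)-\e^{t\Delta}u_0\|_X\to0$, and hence
$u(t)\to u_0$ in $L^1_{\rm loc}$.
\item[(iii)] The functions $u$, $\nabla v$, all their spatial derivatives, and
$u_t$ are continuous and bounded on $\R^d\times[\delta,T]$ whenever
$0<\delta<T<T^*$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{linear}, $\|\e^{t\Delta}u_0\|_{(t)}\le C\|u_0\|_X$ and
\begin{equation}\label{bilinear}
\|\BB(u,z)(t)\|_{(t)}
\le C\|u\|_{\XX_T}\|z\|_{\XX_T}\int_0^t\frac{s^{\frac12-\theta}}{\sqrt{t-s}}\dd s
=Ct^{1-\theta}\|u\|_{\XX_T}\|z\|_{\XX_T}.
\end{equation}
Both terms are continuous in $t>0$ with values in $X\cap L^\infty$, because the
heat kernel and its gradient are continuous in $t>0$ with values in $L^1$. (For
$\BB$, substitute $s=\lambda t$ and use dominated convergence.) Since
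$\theta<1$, the contraction principle gives a solution in $\XX_T$, with $T>0$
depending only on an upper bound for $\|u_0\|_X$. Property (ii) follows from
\eqref{bilinear}.

By the semigroup property, every solution satisfies
\begin{equation}\label{restart}
u(t)=\e^{(t-s)\Delta}u(s)
-\int_s^t\nabla\cdot\e^{(t-\tau)\Delta}(u\nabla v)(\tau)\dd\tau,
\qquad 0<s<t.
\end{equation}
Thus $u(s+\cdot)$ is a solution with datum $u(s)$, and its norm does not exceed
that of $u$. By \eqref{bilinear}, two solutions with the same datum agree on an
initial interval whose length depends only on a bound for their norms.
Repeating this step, they agree wherever both are defined. Uniqueness implies
that radial symmetry is preserved, and it defines the maximal existence time
$T^*$. If $T^*<\infty$ and $\|u(s)\|_X$ were bounded along a sequence
$s\to T^*$, then restarting at such an $s$ would extend $u$ beyond $T^*$. This
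proves (i).

For (iii) we use the spaces $\CC^\gamma$, $\gamma=0,\frac12,1,\dots$, of
bounded H\"older functions on $\R^d$, with $\CC^0$ read as $L^\infty$. The
kernel $\nabla E_d$ is the sum of an integrable function and a smooth function
which, with all its derivatives, is $O(|x|^{1-d})$. Hence \eqref{layer} gives
$\|\nabla E_d*f\|_{\CC^\gamma}\le C(\|f\|_{\CC^\gamma}+\|f\|_X)$. Recall also
the smoothing estimate
$\|\nabla\e^{\tau\Delta}f\|_{\CC^{\gamma+1/2}}\le
C\tau^{-3/4}\|f\|_{\CC^\gamma}$ for $0<\tau\le T$. So if $u$ is bounded in
$\CC^\gamma$ on compact subintervals of $(0,T^*)$, then so are $\nabla v$ and
$u\nabla v$, and by \eqref{restart} $u$ is bounded in $\CC^{\gamma+1/2}$ on
such intervals. By induction, all spatial derivatives of $u$ and $\nabla v$ are
bounded there. They are continuous in $t$ by interpolation, since $u$ and
$\nabla v$ are continuous with values in $L^\infty$. The claim on $u_t$ now
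follows from the equation.
\end{proof}

\section{The barrier and continuation of solutions}\label{sec:apriori}

The initial datum need not be continuous, so we use the maximum principle in an
integral form. Let $\varphi(x)=\exp(-\sqrt{1+|x|^2})$ on $\R^n$, and note that
$|\nabla\varphi|+|\Delta\varphi|\le C\varphi$.

\begin{lemma}\label{max}
Suppose that
\[
f_t\le\Delta f+\nabla\cdot(Af)+af\qquad\text{in}\quad\R^n\times(0,T],
\]
where $f$, $f_t$, $\nabla f$, $D^2f$, $A$, $\nabla A$, $a$ are continuous and
bounded on $\R^n\times[\delta,T]$ for each $\delta>0$. Assume that
$|A|+|a|\le Ct^{-\theta}$ on the set $\{f>0\}$, and that
$I(t)=\int f_+(x,t)\varphi(x)\dd x$ tends to $0$ as $t\to0$. Then $f\le0$.
\end{lemma}

\begin{proof}
Take a smooth convex function $j$ with $j=0$ on $(-\infty,0]$ and $j'=1$ on
$[1,\infty)$, and put $j_\eps(s)=\eps j(s/\eps)$. We multiply the inequality by
$j_\eps'(f)\varphi$, use $j_\eps'(f)\Delta f\le\Delta j_\eps(f)$, and integrate
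by parts:
\[
\frac{\rm d}{{\rm d}t}\int j_\eps(f)\varphi\le
\int j_\eps(f)\Delta\varphi
+\int fj_\eps'(f)\,(a\varphi-A\cdot\nabla\varphi)
-\int fj_\eps''(f)\,\varphi\,A\cdot\nabla f .
\]
Both $j_\eps(f)$ and $fj_\eps'(f)$ lie between $0$ and $f_+$, so the first two
terms on the right are at most $Ct^{-\theta}I(t)$. The function $sj_\eps''(s)$
is bounded uniformly in $\eps$ and vanishes outside $(0,\eps)$. Integrating
over $[\delta,t]$ and letting $\eps\to0$, we get by dominated convergence
\[
I(t)\le I(\delta)+C\int_\delta^ts^{-\theta}I(s)\dd s,
\]
with $C$ independent of $\delta$. Since $\theta<1$, the ordinary Gronwall lemma
gives $I(t)\le CI(\delta)$. It remains to let $\delta\to0$.
\end{proof}

\begin{proposition}\label{apriori}
Let $u_0$ be as in Theorem \ref{main}. Then the solution from Proposition
\ref{local} is nonnegative and satisfies \eqref{bound} for $0<t<T^*$.
\end{proposition}

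\begin{proof}
Fix $T<T^*$. By \eqref{drift} and the definition of $\XX_T$,
\begin{equation}\label{coef}
\|u(t)\|_\infty+\|\nabla v(t)\|_\infty\le Ct^{-\theta}
\qquad\text{for}\quad0<t\le T .
\end{equation}

\emph{Step 1. Nonnegativity.}
Since $\e^{t\Delta}u_0\ge0$, we have $(-u(t))_+\le|u(t)-\e^{t\Delta}u_0|$. By
\eqref{layer} with $g(\rho)=\e^{-\rho}$ and Proposition \ref{local}(ii), it
follows that $\int(-u(t))_+\varphi\to0$ as $t\to0$. Lemma \ref{max} with $n=d$,
$f=-u$, $A=-\nabla v$ and $a=0$ gives $u\ge0$.

\emph{Step 2. The averaged mass.}
Let $e_1$ be a unit vector in $\R^d$, and put
\[
w(r,t)=\frac1{\sigma_dr^d}\int_{\{|x|<r\}}u(x,t)\dd x
=\int_0^1u(\lambda re_1,t)\,\lambda^{d-1}\dd\lambda .
\]
For $r=|x|$ we have $u=rw_r+dw$, and $\nabla v=-xw$ by the divergence theorem.
Integration of the first equation in \eqref{KS} over $\{|x|<r\}$ gives
$w_t=u_r/r+uw$, that is,
\[
\PP w:=w_t-\Big(w_{rr}+\frac{d+1}rw_r\Big)-w\,(rw_r+dw)=0 .
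\]
The second formula for $w$ defines a smooth even function of $r\in\R$. We may
therefore regard $w$ as a radial function of $y\in\R^{d+2}$, $r=|y|$, which has
the regularity required of $f$ in Lemma \ref{max}. In these variables,
\begin{equation}\label{P}
\PP w=w_t-\Delta w-\tfrac12\nabla\cdot(y\,w^2)-\tfrac{d-2}2\,w^2 .
\end{equation}

\emph{Step 3. The barrier.}
Write $W=c/D$ with $D=r^2+\kappa t$. Then
\begin{align*}
\PP W&=-\frac{c\kappa}{D^2}
+\Big(\frac{2(d+2)c}{D^2}-\frac{8cr^2}{D^3}\Big)
-\Big(\frac{dc^2}{D^2}-\frac{2c^2r^2}{D^3}\Big)\\
&=\frac{c\,(8-2c)}{D^2}\Big(1-\frac{r^2}D\Big)\ge0,
\end{align*}
because our choice of $\kappa$ means that $2(d+2)-dc-\kappa=8-2c$.

\emph{Step 4. Comparison.}
By \eqref{P}, the difference $f=w-W$ satisfies the inequality of Lemma
\ref{max} with
\[
n=d+2,\qquad A=\tfrac12(w+W)\,y,\qquad a=\tfrac{d-2}2(w+W).
\]
Here $A$ and $\nabla A$ are bounded for $t\ge\delta$, since $rw=|\nabla v|$ and
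$rw_r=u-dw$. On the set $\{f>0\}$ we have $0\le W<w$. So on that set, by
\eqref{coef},
\[
|A|+|a|\le rw+(d-2)w\le\|\nabla v(t)\|_\infty+\|u(t)\|_\infty\le Ct^{-\theta}.
\]
For each $r>0$, Proposition \ref{local}(ii) and the definition of $c$ give
\[
\lim_{t\to0}f(r,t)=\frac1{\sigma_dr^d}\int_{\{|x|<r\}}u_0\dd x-\frac c{r^2}\le0 .
\]
Moreover $f_+\le w\le C|y|^{-2}$, since $u$ is bounded in $M^{d/2}$ on $(0,T]$.
Hence $\int f_+\varphi\dd y\to0$ as $t\to0$, by dominated convergence. Lemma
\ref{max} yields $w\le W$, which is \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Propositions \ref{local} and \ref{apriori}, we only have to show
that $T^*=\infty$. Suppose that $T^*<\infty$. Since $0\le w\le W$,
\[
\|\nabla v(t)\|_\infty\le\sup_{r>0}\frac{cr}{r^2+\kappa t}
=\frac c{2\sqrt{\kappa t}} .
\]
We insert this in \eqref{restart}. For $0<s<t<T^*$ we obtain
\[
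\sup_{s\le\tau\le t}\|u(\tau)\|_X\le\|u(s)\|_X
+C\sqrt{\frac{T^*-s}{\kappa s}}\ \sup_{s\le\tau\le t}\|u(\tau)\|_X,
\]
with $C=C(d)$. Fix $s$ so close to $T^*$ that the factor in front of the last
supremum is at most $\frac12$. Then $\|u(t)\|_X\le2\|u(s)\|_X$ for all
$t\in(s,T^*)$, which contradicts Proposition \ref{local}(i).
\end{proof}

\section{Decay of the radial concentration}

\begin{proof}[Proof of Corollary \ref{decay}]
All the arguments above remain valid if $\|f\|_1$ is added to the norm of $X$.
By uniqueness, $u$ therefore satisfies \eqref{Duh} in $L^1$ as well. The
gradient of the heat kernel has integral zero, so $\|u(t)\|_1=\|u_0\|_1$. For
$m=\int_{\{|x|<r\}}u(x,t)\dd x$, estimate \eqref{bound} now gives
\[
r^{2-d}m=m^{2/d}\,(r^{-d}m)^{1-2/d}
\le\|u_0\|_1^{2/d}\left(\frac{\xn u_0\xn}{\kappa t}\right)^{1-2/d}.\qedhere
\]
\end{proof}

\end{document}
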